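\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}\newcommand{\cR}{\mathcal R}\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}\newcommand{\bR}{\mathbf R}\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}\newcommand{\bZ}{\mathbf Z}\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}\newcommand{\bQ}{\mathbf Q}\newcommand{\bF}{\mathbf F}
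\newcommand{\bD}{\mathbf D}\newcommand{\bP}{\mathbf P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}\newcommand{\fu}{\mathfrak u}\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}\newcommand{\fn}{\mathfrak n}\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Which character groups of Hopf algebras are Lie groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the character group of a Hopf algebra to be a Lie group. No grading is assumed. Over $\C$, the characters with values in a non-zero commutative continuous inverse algebra form a Lie group if and only if the coradical of the abelianised Hopf algebra is finitely generated. We also find the exact criterion over $\R$ for Mackey complete continuous inverse algebras, and we determine the Hopf algebras which yield a Lie group for every target algebra. Finally, we list all pairs of a complex Hopf algebra and a Mackey complete locally convex algebra for which the character group is a Baker--Campbell--Hausdorff--Lie group modelled on the infinitesimal characters.
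\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Many groups of formal series in numerical analysis and renormalisation are groups of characters. Given a Hopf algebra $\cH$ over $\K\in\{\R,\C\}$ and a commutative locally convex algebra $B$, the unital algebra homomorphisms $\cH\to B$ form a group $G(\cH,B)$ under convolution. It always carries the topology of pointwise convergence in this paper. The candidate for its Lie algebra is
\[
 \g(\cH,B)=\{x\in\Hom_\K(\cH,B)\mid x(ab)=x(a)\varepsilon(b)+\varepsilon(a)x(b)\}.
\]

Bogfjellmo, Dahmen and Schmeding \cite[Theorems A and B]{BDS} proved that $G(\cH,B)$ is an analytic Lie group with this Lie algebra when $\cH$ is graded and connected. In that case it is an exponential Baker--Campbell--Hausdorff (BCH) Lie group. They also treated quotients of such Hopf algebras, and gave a character group which is not a Lie group. Bogfjellmo and Schmeding \cite{BS} later constructed a Lie group structure for graded $\cH$ with $\dim\cH_0<\infty$, provided that $B$ is a continuous inverse algebra (CIA). For weakly complete $B$ the character group is a pro-Lie group \cite[Theorem D]{BDS}, and Hofmann and Neeb \cite{HN} showed that a pro-Lie group is a Lie group exactly if it is locally contractible. This does not cover, for instance, infinite-dimensional Banach algebras $B$.

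We replace the grading by conditions which are both necessary and sufficient. Let $\cH_{\mathrm{ab}}$ be the largest commutative quotient of $\cH$, and let
\[
 \cR=\cR(\cH)\subseteq\cH_{\mathrm{ab}}
\]
be its coradical, i.e.\ the sum of its simple subcoalgebras. We call $G(\cH,B)$ a \emph{natural Lie group} if it is a $\K$-analytic Lie group with Lie algebra $\g(\cH,B)$ such that smoothness of maps into it can be tested pointwise (Definition \ref{def:natural}).
\bigskip

\noindent\textbf{Theorem A} \emph{Let $\cH$ be a complex Hopf algebra and $B\neq0$ a commutative complex CIA, not necessarily complete. The following are equivalent.
\begin{enumerate}[\upshape(a)]
 \item $G(\cH,B)$ is a natural Lie group.
 \item $G(\cH,B)$ is locally contractible.
 \item The algebra $\cR(\cH)$ is finitely generated.
\end{enumerate}}

Condition (c) holds for all finitely generated Hopf algebras, and for all graded ones with finitely generated $\cH_0$. If it fails, then by (b) no Lie group structure at all induces the given topology.

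The real case has a different answer. Consider the affine group scheme $\bR=\Spec\cR$ with identity component $\bR^0$. Let $\bZ_s$ be the largest split pro-torus in the centre of $\bR^0$, and write $\bZ_s=\Spec\R[\Lambda]$ with a torsion-free abelian group $\Lambda$.
\bigskip

\noindent\textbf{Theorem B} \emph{Let $\cH$ be a real Hopf algebra and $B\ne0$ a commutative Mackey complete real CIA. Then \textup{(c)}$\Rightarrow$\textup{(a)}$\Leftrightarrow$\textup{(b)}. If $j^3=-j$ for some $j\in B\setminus\{0\}$, all three are equivalent. Otherwise \textup{(a)} holds if and only if
\begin{enumerate}
 \item[\upshape(R1)] $\bR^0/\bZ_s$ is of finite type,
 \item[\upshape(R2)] $\bR/\bR^0$ has only finitely many real points, and
 \item[\upshape(R3)] $\Hom(\Lambda,\pi_0(B^\times))$ is discrete in the topology of pointwise convergence.
\end{enumerate}}

The main theorem of \cite{BDS} allows every target algebra. We obtain the exact range of Hopf algebras for which this is possible.
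\bigskip

\noindent\textbf{Theorem C} \emph{Let $\cH$ be a real or complex Hopf algebra. Then $G(\cH,B)$ is a Lie group for every commutative locally convex algebra $B$ if and only if $\cR(\cH)=\K$. In this case all these groups are natural, exponential BCH--Lie groups.}
\bigskip

The Lie groups in Theorems A--C are regular whenever $B$ is Mackey complete (Theorem \ref{thm:reg}). They need not be BCH--Lie groups. To decide when they are, let $\K=\C$. If $\cR$ is finitely generated, let $\Phi$ be the set of non-zero weights of a maximal torus of $\bR$ on $\g(\cH,\C)$ (see \ref{su:weights}). We use two conditions on $B$:
\begin{enumerate}
 \item[(I)] $0$ is isolated among the idempotents of $B$.
 \item[(E)] The exponential series defines a holomorphic map $B\to B$ which is a local homeomorphism into $B^\times$, topologised by $b\mapsto(b,b^{-1})$.
\end{enumerate}

\noindent\textbf{Theorem D} \emph{Let $\cH$ be a complex Hopf algebra and $B\neq0$ a commutative Mackey complete locally convex algebra. Then $G(\cH,B)$ is a natural BCH--Lie group if and only if it is a natural locally exponential Lie group, and this happens precisely in the following cases:
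\begin{enumerate}[\upshape(1)]
 \item $\cR=\C$;
 \item $\dim\cR<\infty$ and $B$ satisfies \textup{(I)};
 \item $\cR$ is finitely generated, $\Phi=\emptyset$ and $B$ satisfies \textup{(E)};
 \item $\cR$ is finitely generated, $\Phi$ is finite and $B$ is a CIA.
\end{enumerate}
The exponential function is then bijective if and only if $\cR=\C$.}
\bigskip

It is tempting to expect that (a) and (b) are equivalent for all $B$. We prove this for complete locally m-convex complex algebras when $\bR^0$ is commutative, which includes all pointed Hopf algebras (Theorem \ref{thm:solv}). In general it is false, even for a Fr\'echet algebra and $\cH=\cO(\mathrm{SL}_2)$ (Proposition \ref{prop:long}). We do not classify the Lie groups which occur for target algebras outside the classes named above.

Our starting point is the Levi decomposition of affine group schemes \cite{HM,Ta}. The use of coverings to exclude small simple factors, and the spectral obstruction to local exponentiality, are modelled on the treatment of pro-Lie groups in \cite{HN}.

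\section{The reductive part of a Hopf algebra}

In this section we fix the notation and split off the part of the character group which is a Lie group for every target algebra.

\begin{setup}[Terminology]
Algebras are unital, and $B$ is always a commutative Hausdorff locally convex $\K$-algebra with continuous multiplication. We use the calculus of \cite[Appendix A]{BDS}. In particular, real analytic maps are those which extend holomorphically. A Lie group is \emph{locally exponential} if it has an exponential function which is a local diffeomorphism at $0$. It is a \emph{BCH--Lie group} if the group and this local diffeomorphism are analytic.

A topological group is \emph{locally contractible} if each identity neighbourhood $W$ contains another one whose inclusion into $W$ is null-homotopic. This property passes to retracts and yields arbitrarily small connected identity neighbourhoods.

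We write $A=\Hom_\K(\cH,B)$ for the convolution algebra and denote its product by juxtaposition. It is the projective limit of the algebras $C^*\otimes B$, where $C$ runs through the finite-dimensional subcoalgebras of $\cH$. Each of these is a closed subalgebra of some $M_n(B)$.
\end{setup}

\begin{setup}[Continuous inverse algebras]\label{su:cia}
A CIA is a locally convex algebra with open unit group and continuous inversion. Let $B\ne0$ be a commutative CIA. We use the following facts.
\begin{enumerate}[(a)]
 \item The matrix algebras $M_n(B)$ and the complexification of $B$ are CIAs, and inversion is analytic \cite{Gl}.
 \item There is a continuous homomorphism $\chi\colon B\to\C$. If $\K=\C$, the spectrum of $b\in B$ is compact and consists of the values $\chi(b)$ of all such homomorphisms \cite[Section 1]{Bi}.
 \item $B$ is locally m-convex \cite{Tu}, and hence so is $A$.
 \item If $B$ is Mackey complete, the exponential and logarithm series are mutually inverse analytic maps between neighbourhoods of $0$ and $1$ in $M_n(B)$ \cite[Theorem 5.6]{Gl}.
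\end{enumerate}
\end{setup}

\begin{defn}\label{def:natural}
A $\K$-analytic Lie group structure on $G(\cH,B)$ is \emph{natural} if
\begin{enumerate}
 \item[(N1)] it induces the topology of pointwise convergence,
 \item[(N2)] the inclusion into $A$ is analytic, and its tangent map at $1$ is a topological isomorphism onto $\g(\cH,B)$,
 \item[(N3)] a map from an open subset of a real locally convex space to $G(\cH,B)$ is smooth whenever it is smooth as a map into $A$.
\end{enumerate}
The underlying smooth structure is then unique. By (N2) we have $\Ad(g)x=gxg^{-1}$, so the Lie bracket is the commutator. For $\K=\C$, condition (N3) also holds for holomorphic maps, as these are the smooth maps with complex linear differentials.
\end{defn}

\begin{setup}[Group schemes]\label{su:levi}
The commutators generate a Hopf ideal of $\cH$ on which all characters and infinitesimal characters vanish. Hence \emph{we assume in Sections 1--4 that $\cH$ is commutative}. Then $G(\cH,B)=\bG(B)$ for the affine group scheme $\bG=\Spec\cH$. We abbreviate $\g(B)=\g(\cH,B)$, and use the corresponding Fraktur letters for other group schemes. Group schemes of finite type are called \emph{algebraic}. Recall from \cite{Wa} that Hopf subalgebras correspond to quotient groups, that $\bG$ is the projective limit of its algebraic quotients, and that quotients of algebraic groups are algebraic.

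By \cite{Ta} (see \cite{HM} for algebraically closed fields), the coradical $\cR$ is a Hopf subalgebra, and there is a Hopf algebra map $\cH\to\cR$ which is the identity on $\cR$. We fix such a map and obtain
\[
 \bG=\bU\rtimes\bR,\qquad \g(B)=\fu(B)\oplus\fr(B).
\]
Here $\bU$ is pro-unipotent, and the algebraic quotients of $\bR=\Spec\cR$ are reductive, though possibly disconnected. The decomposition is compatible with the field extension $\R\subseteq\C$. Note that $\bR(B)$ is a retract of $\bG(B)$.
\end{setup}

The next proof is that of \cite[Appendix B]{BDS}, with the coradical in place of the degree zero part.

\begin{lem}\label{lem:exp}
Let $\cI=\{a\in A\mid a|_\cR=0\}$.
\begin{enumerate}[\upshape(a)]
 \item The exponential series is an analytic diffeomorphism $\cI\to1+\cI$ which maps $\fu(B)$ onto $\bU(B)$.
 \item If $B$ is a Mackey complete CIA, then $\exp\colon A\to A$ is analytic and maps $\g(B)$ into $\bG(B)$.
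\end{enumerate}
\end{lem}
\begin{proof}
The image of $\cI$ in $C^*\otimes B$ lies in the nilpotent ideal $\operatorname{rad}(C^*)\otimes B$. So $\exp$ on $\cI$ and $\log$ on $1+\cI$ have continuous polynomial components, also after complexification. They are therefore mutually inverse analytic maps. In (b), $\exp$ is analytic because $A$ is Mackey complete and locally m-convex.

Let $m$ be the multiplication of $\cH$, and set $(a\diamond b)(h\otimes k)=a(h)b(k)$ for $a,b\in A$. In the convolution algebra $\Hom_\K(\cH\otimes\cH,B)$ we have
\[
 \exp(x)\circ m=\exp(x\circ m),\qquad \exp(x)\diamond\exp(x)=\exp(x\diamond1+1\diamond x).
\]
The two exponents on the right agree exactly if $x\in\g(B)$. The left hand sides agree exactly if $\exp(x)$ is multiplicative, and $\exp(x)$ is unital when $x(1_\cH)=0$. This proves (b) and $\exp\fu(B)\subseteq\bU(B)$. For $x\in\cI$ both exponents vanish on $\cR\otimes\cR$, which contains the coradical of $\cH\otimes\cH$. On such elements $\exp$ is injective, which gives the other inclusion.
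\end{proof}

\begin{prop}\label{prop:red}
If $\bR(B)$ is a natural Lie group, then so is $\bG(B)$.
\end{prop}
\begin{proof}
Let $p\colon\bG\to\bR$ be the projection. The map $\fu(B)\times\bR(B)\to\bG(B)$, $(u,r)\mapsto\exp(u)r$, is a homeomorphism with inverse $g\mapsto(\log(g\,p(g)^{-1}),p(g))$. In these coordinates the group operations are
\[
 (u,r)(u',r')=\bigl(\log(\exp(u)\exp(ru'r^{-1})),rr'\bigr),\qquad (u,r)^{-1}=(-r^{-1}ur,r^{-1}),
\]
and so they are analytic. The inclusion into $A$ is analytic, with tangent map $(u,x)\mapsto u+x$ at the identity. Condition (N3) follows from the formula for the coordinates of $g$.
\end{proof}

\begin{setup}[The structure of $\bR$]\label{su:struct}
Let $\cN$ be the filter basis of closed normal subgroups $\bN\subseteq\bR$ with algebraic quotient. Every identity neighbourhood in $\bR(B)$ contains some $\bN(B)$. We have $\bR^0=\varprojlim(\bR/\bN)^0$, and $\bR/\bR^0$ is pro-finite. Moreover,
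\begin{equation}\label{eq:small}
 \text{if $\bR^0/\mathbf K$ is algebraic, then }\bN\cap\bR^0\subseteq\mathbf K\text{ for all small }\bN\in\cN.
\end{equation}
To see this, lift generators of $\cO(\bR^0/\mathbf K)$ to $\cR$ and place them in a finitely generated Hopf subalgebra.

A surjection of connected reductive groups maps the connected centre onto the connected centre. Each almost $\K$-simple factor of the target is the isogenous image of exactly one factor of the source, and the other factors are killed (see \cite{Bo}). In the limit this gives the following.
\begin{enumerate}[(a)]
 \item The connected centres form a pro-torus $\bZ$. For $\K=\R$ we have $\bZ=\bZ_s\bZ_a$, where $\bZ_s$ is the split and $\bZ_a$ the anisotropic part. For $\K=\C$ we set $\bZ_s=1$ and $\bZ_a=\bZ$. In both cases $\bZ_a(\K)$ contains the compact group $\Hom(M,\mathbb S^1)$, where $M$ is the group of homomorphisms $\bZ_a\to\Gm$ defined over $\C$. If this compact group has no small closed subgroups, then $M$ is finitely generated and $\bZ_a$ is algebraic.
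 \item There is a family of simply connected almost $\K$-simple groups $\bS$, the \emph{simple factors}, with homomorphisms $\bS\to\bR^0\to\bS^{\mathrm{ad}}$ whose composite is the isogeny onto the adjoint group. Each $\bN\in\cN$ contains the images of all but finitely many of them.
 \item If there are only finitely many simple factors, their images generate an algebraic normal subgroup $\bD$. Then $\bR^0=\bD\bZ$, and $\bR^0/\bD$ is a pro-torus.
\end{enumerate}
\end{setup}

\section{Characters with values in a continuous inverse algebra}

We first construct charts when $\bR$ is algebraic. Part (b) of the next result is a version of the theorem of Harris and Kaup \cite{HK} on algebraic subgroups of Banach algebras.

\begin{prop}\label{prop:alg}
Let $\bQ$ be a reductive algebraic group and $B$ a CIA.
\begin{enumerate}[\upshape(a)]
 \item If $\K=\C$ or if $\bQ$ is finite, then $\bQ(B)$ is a natural Lie group. For finite $\bQ$ it is discrete.
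 \item If $B$ is Mackey complete, then $\bQ(B)$ is a natural BCH--Lie group.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to find a homeomorphism $\psi$ from an open subset of a locally convex space onto an open identity neighbourhood with the following properties: $\psi$ is analytic as a map into $A=\Hom_\K(\cO(\bQ),B)$, its differential at $\psi^{-1}(1)$ is an isomorphism onto $\fq(B)$, and $\psi^{-1}$ extends analytically to an open subset of $A$. Indeed, the group operations are restrictions of continuous bilinear and linear maps, so the translates of $\psi$ then define a natural structure.

(a) If $\bQ$ is finite, its complexified coordinate ring is spanned by idempotents. In a CIA an idempotent $e$ near $0$ vanishes, since $1-e$ is invertible. Hence $\bQ(B)$ is discrete, while $\fq(B)=0$.

Now let $\K=\C$. The big Bruhat cell is a Zariski neighbourhood of $1$ which is isomorphic to an open subset of affine space. Shrinking it, we get an isomorphism $\cO(\bQ)[1/f]\cong\C[t_1,\dots,t_d][1/q]$ with $\varepsilon(f)\ne0$. It induces a bijection
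\[
 \psi\colon\{b\in B^d\mid q(b)\in B^\times\}\to\{g\in\bQ(B)\mid g(f)\in B^\times\}
\]
between open sets. The components of $\psi$ and $\psi^{-1}$ are built from polynomials and the inverses of $q(b)$ and $g(f)$, respectively. The differential of $\psi$ identifies $B^d$ with the $B$-valued derivations at $\varepsilon$, which form $\fq(B)$.

(b) Embed $\bQ$ in $\mathrm{GL}_n$. By Chevalley's theorem, $\bQ$ is the stabiliser of a subspace $E$ in a representation $\rho$ of $\mathrm{GL}_n$. For small $x\in M_n(B)$ we have $\rho(\exp x)=\exp(d\rho(x))$ and $d\rho(x)=\log\rho(\exp x)$, both given by power series. So $\exp x$ stabilises $E\otimes B$ if and only if $x$ does, that is, if and only if $x\in\fq(B)$. By \ref{su:cia}(d) we may take $\psi=\exp$. Its inverse extends as the matrix logarithm followed by a linear projection onto $\fq(B)$.
\end{proof}

For the converse we need a topological obstruction coming from a simple factor. A real CIA need not admit a homomorphism to $\R$, so we cannot just retract onto the real points.

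\begin{lem}\label{lem:simple}
Let $\bS$ be a simply connected almost $\K$-simple group and $B\ne0$ a Mackey complete CIA. Then $\bS(B)\to\bS^{\mathrm{ad}}(B)$ is not null-homotopic.
\end{lem}
\begin{proof}
By Proposition \ref{prop:alg}(b) this homomorphism is a local homeomorphism, and hence a covering on identity components. A null-homotopy would lift to a contraction of the identity component $\Gamma$ of $\bS(B)$. So assume that $\Gamma$ is contractible.

Choose a circle subgroup $C\subseteq\bS(\K)$ and a maximal compact subgroup $L\supseteq C$ of $\bS(\C)$. The bundle $L\times_C\Gamma\to L/C$ has a contractible fibre, and thus a section. This is a continuous map $f\colon L\to\Gamma$ with $f(lc)=c^{-1}f(l)$ for $c\in C$. A continuous homomorphism $\chi\colon B\to\C$ induces $\chi_*\colon\bS(B)\to\bS(\C)$, which fixes $C$ pointwise. The map
\[
 L\to\bS(\C),\qquad l\mapsto l\,\chi_*(f(l)),
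\]
factors through $L/C$, so it vanishes on homology in degree $\dim L$. On the other hand, $f$ is null-homotopic. The map is therefore homotopic to the inclusion of $L$, which is a homotopy equivalence. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
Let $B\ne0$ be a Mackey complete CIA. If $\bG(B)$ is locally contractible, then $\bR^0(B)$ is open in $\bR(B)$ and $\bR^0/\bZ_s$ is algebraic.
\end{prop}
\begin{proof}
The retract $\bR(B)$ is locally contractible. By Proposition \ref{prop:alg}(a), a connected identity neighbourhood maps trivially to all finite quotients of $\bR$. So $\bR^0(B)$ is open. Choose an identity neighbourhood $W$ whose inclusion into $\bR^0(B)$ is null-homotopic, and $\bN\in\cN$ with $\bN(B)\subseteq W$. By Lemma \ref{lem:simple}, no simple factor maps into $\bN$. Hence there are only finitely many simple factors.

Let $W_1$ be a connected identity neighbourhood with $W_1W_1\subseteq W$, and let $\chi$ be as above. For a homomorphism $\lambda\colon\bR^0\to\Gm$ defined over $\C$, the map $\lambda\circ\chi_*\colon W\to\C^\times$ is null-homotopic. It thus has a continuous logarithm $\ell$ with $\ell(1)=0$. By connectedness, $\ell(gh)=\ell(g)+\ell(h)$ for $g,h\in W_1$. So $\ell$ vanishes on each compact subgroup of $\bR^0(\K)$ contained in $W_1$. As $\lambda$ was arbitrary, such subgroups lie in $\bD(\C)$ by \ref{su:struct}(c). This finite-dimensional Lie group has no small subgroups. By \ref{su:struct}(a), $\bZ_a$ is algebraic, and so is the quotient $\bR^0/\bZ_s$ of $\bD\times\bZ_a$.
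\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions \ref{prop:alg}(a) and \ref{prop:red} give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. For (b)$\Rightarrow$(c) we use only that there is a continuous homomorphism $B\to\C$. It makes $\bG(\C)$ a retract of $\bG(B)$. By Proposition \ref{prop:nec}, $\bR^0$ is algebraic and $\bR^0(\C)$ is open in $\bR(\C)$. Using \eqref{eq:small}, choose $\bN\in\cN$ with $\bN\cap\bR^0=1$ and $\bN(\C)\subseteq\bR^0(\C)$. Then $\bN$ embeds in the pro-finite group $\bR/\bR^0$ and has only one complex point. Hence $\bN=1$, and $\bR$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $\cR=\K$, then $\bG=\bU$, and Lemma \ref{lem:exp}(a) and Proposition \ref{prop:red} apply. Conversely, suppose that $\bG(\C^\N)=\bG(\C)^\N$ is a Lie group. This is the group of complex points of the group scheme $\bG_\C^\N$, whose reductive part is $\bR_\C^\N$. By Theorem A the latter is algebraic, which forces $\bR=1$.
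\end{proof}

\section{Characters of real Hopf algebras}

In this section $\K=\R$, and $B\neq0$ is a Mackey complete CIA. Now $\bR$ may contain a large split pro-torus, or many components without real points, even though $\bG(B)$ is a Lie group.

\begin{lem}\label{lem:real}
Assume that $j^3=-j$ has no non-zero solution in $B$.
\begin{enumerate}[\upshape(a)]
 \item $\exp$ is an isomorphism of $B$ onto the identity component of $B^\times$, and $B^\times\cong B\times\pi_0(B^\times)$ as topological groups.
 \item If $\bF$ is a pro-finite group scheme with $\bF(\R)=1$, then $\bF(B)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
By the assumption, a reduced finite-dimensional subalgebra of $B$ has no factor $\C$. It is therefore some $\R^d$.

(a) Suppose that $\exp b=1$. The spectrum of $b$ in $B_\C$ is compact, so it lies in $\{2\pi ik\mid |k|\le n\}$ for some $n$. Write $e^z-1=q(z)u(z)$ with $q(z)=\prod_{|k|\le n}(z-2\pi ik)$ and $u$ entire. By \ref{su:cia}(b), $u(b)$ is invertible, so $q(b)=0$. Thus $\R[b]\cong\R^d$, and $b=0$. By \ref{su:cia}(d), $\exp$ is now an isomorphism onto an open connected subgroup. This subgroup is divisible, and hence a direct factor.

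(b) The image of $g\in\bF(B)$ is a directed union of algebras $\R^d$, so its homomorphisms to $\R$ separate its points. Composing any of them with $g$ gives the unique element of $\bF(\R)$. Hence $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have (c)$\Rightarrow$(a)$\Rightarrow$(b) by Propositions \ref{prop:alg}(b) and \ref{prop:red}. If $j^3=-j\ne0$, then $e=-j^2$ is an idempotent, and $eB$ is a complex CIA with imaginary unit $j$. The group $G(\cH_\C,eB)$ is a direct factor of $\bG(B)$. So (b)$\Rightarrow$(c) by Theorem A.

From now on assume that there is no such $j$. For $\bN\in\cN$, let $\bF$ be the image of $\bN$ in $\bR/\bR^0$, which has finite index. The image of $\bZ_s$ in $\bR/\bN$ is $\Spec\R[\Lambda_1]$ for a finitely generated subgroup $\Lambda_1\subseteq\Lambda$. As $\bN$ shrinks, the groups $\bF$ shrink to $1$ and the groups $\Lambda_1$ exhaust $\Lambda$.

\step{Step 1: (b) implies (R1) and (R2).}
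Proposition \ref{prop:nec} gives (R1). It also allows us to choose $\bN$ with $\bN\cap\bR^0\subseteq\bZ_s$ and $\bN(\R)\subseteq\bR^0(\R)$. Then $\bP=\bN\bZ_s$ satisfies $\bP\cap\bR^0=\bZ_s$, so it is an extension of $\bF$ by $\bZ_s$.

We claim that $\bP(\R)\to\bF(\R)$ is onto. The fibre over a real point is a $\bZ_s$-torsor. Its coordinate ring is $\Lambda$-graded, and each component is spanned by one unit. The non-zero homogeneous elements form an abelian extension of $\Lambda$ by $\R^\times\cong\R\times\Z/2\Z$. This extension splits: $\R$ is divisible, and $\operatorname{Ext}(\Lambda,\Z/2\Z)=0$ because $\Lambda$ is torsion-free. So the ring is $\R[\Lambda]$, which has a real point. This proves the claim.

The kernel of $\bP(\R)\to\bF(\R)$ contains $\bN(\R)\bZ_s(\R)$. This subgroup has finite index, since $\bP(\R)/\bN(\R)$ embeds in $\Hom(\Lambda_1,\R^\times)$ and the image of $\bZ_s(\R)$ contains $\Hom(\Lambda_1,\R_{>0})$. Hence $\bF(\R)$ is finite, which gives (R2).

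\step{Step 2: The local structure under (R1) and (R2).}
For all small $\bN$ we have $\bN\cap\bR^0\subseteq\bZ_s$ and $\bF(\R)=1$. Lemma \ref{lem:real} yields $\fn(B)=\Hom(\Lambda/\Lambda_1,B)$ and
\[
 \bN(B)=\Hom(\Lambda/\Lambda_1,B^\times)\cong\fn(B)\times\Pi,\qquad \Pi=\Hom(\Lambda/\Lambda_1,\pi_0(B^\times)).
\]
By (R1) there are finitely many simple factors. So $\fr(\R)$ is the direct sum of its centre and a finite-dimensional semisimple ideal. The central ideal $\fn(\R)$ thus has a complementary ideal $\fq$, which we identify with the Lie algebra of $\bR/\bN$. Let $V\subseteq\fq\otimes B$ be the domain of an exponential chart of $(\bR/\bN)(B)$. Then
\[
 V\times\bN(B)\to\bR(B),\qquad(x,n)\mapsto\exp(x)n,
\]
is a homeomorphism onto an open set. The group $\Pi$ is totally disconnected and open in $\Hom(\Lambda,\pi_0(B^\times))$. Therefore (b) also implies (R3).

\step{Step 3: (R1)--(R3) imply (a).}
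By (R3) we can shrink $\bN$ until $\Pi=1$. Then $\exp$ maps the open subset $V\times\fn(B)$ of $\fr(B)$ homeomorphically onto an open identity neighbourhood. Let $*$ be the local multiplication of $(\bR/\bN)(B)$ in its exponential chart. The BCH formula gives $\exp(x)\exp(x')=\exp(x*x')$ near $0$ in every algebraic quotient of $\bR$. By analytic continuation, this identity holds in $\bR(B)$ on a fixed convex $0$-neighbourhood. So multiplication reads $(x,y)(x',y')=(x*x',y+y')$ in our chart, while inversion and all conjugations are continuous linear maps. Thus the translates of the chart make $\bR(B)$ an analytic Lie group satisfying (N1) and (N2).

The coordinate $x$ of $g$ is a smooth function of the image of $g$ in $(\bR/\bN)(B)$, and $y(\lambda)=\log\lambda(\exp(-x)g)$ for $\lambda\in\Lambda$. This proves (N3). Proposition \ref{prop:red} finishes the proof.
\end{proof}

\section{Regularity and the exponential function}

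As in \cite{BDS}, a Lie group is \emph{$C^k$-regular} if $\eta'=\eta\gamma$, $\eta(0)=1$, is solvable for each $C^k$-curve $\gamma$ on $[0,1]$ in its Lie algebra, and $\gamma\mapsto\eta(1)$ is smooth.

\begin{thm}\label{thm:reg}
The natural Lie groups of Theorems A, B and C are $C^1$-regular if $B$ is Mackey complete, and $C^0$-regular if $B$ is sequentially complete.
\end{thm}
\begin{proof}
Let $k=1$ or $k=0$, respectively. For $\gamma\in C^k([0,1],\g(B))$ consider
\[
 \eta(t)=1+\sum_{n\ge1}\int_{0\le t_1\le\dots\le t_n\le t}\gamma(t_1)\cdots\gamma(t_n)\,dt_1\cdots dt_n.
\]
In a locally m-convex algebra with the stated completeness, this series converges to a solution of $\eta'=\eta\gamma$ which depends analytically on $\gamma$ \cite[Lemma 2.2]{GN}. This applies to $A$ if $B$ is a CIA. If $\cR=\K$, the same conclusion holds because the series is finite in each $C^*\otimes B$.

In the same way we solve $\zeta'=-\gamma\zeta$, $\zeta(0)=1$. Then $\eta\zeta=1$, and so $\zeta=\eta^{-1}$, as one-sided inverses in $M_n(B)$ are two-sided. Since $\gamma\circ m=\gamma\diamond1+1\diamond\gamma$, the curve $(\eta\circ m)(\zeta\diamond\zeta)$ has derivative zero. Hence $\eta\circ m=\eta\diamond\eta$. Also $\eta(t)(1_\cH)=1$, so $\eta$ is a curve of characters.

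In the charts constructed above, each coordinate of a character is obtained from its values by smooth maps on open subsets of locally convex spaces. So $\eta$ is a $C^{k+1}$-curve in the Lie group. Finally, $\gamma\mapsto\eta(1)$ is smooth by (N3).
\end{proof}

For the rest of this section let $\K=\C$, and let $B\neq0$ be Mackey complete.

\begin{setup}[Weights]\label{su:weights}
Suppose that $\bR$ is algebraic, and let $\bT\subseteq\bR$ be a maximal torus with Lie algebra $\ft$. It acts by conjugation on $\fm/\fm^2$, where $\fm=\ker\varepsilon$. So $\g(\C)=(\fm/\fm^2)^*$ is a product of weight spaces, and $\Phi\subseteq\ft^*$ denotes the set of non-zero weights. It does not depend on the splitting in \ref{su:levi}, because $\bU$ acts trivially on simple $\bG$-modules. If $\Phi=\emptyset$, then $\bR^0=\bT$ and $\bG^0=\bU\times\bT$.
\end{setup}

\begin{lem}\label{lem:torus}
Let $\bR$ be algebraic. If $\bR$ is finite and $B$ satisfies \textup{(I)}, or if $\bR^0$ is a torus and $B$ satisfies \textup{(E)}, then $\bR(B)$ is a natural BCH--Lie group.
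\end{lem}
\begin{proof}
In the first case $\bR(B)$ is discrete, as in Proposition \ref{prop:alg}(a). Next, (E) implies (I): for a small idempotent $e$ we have $1-2e=\exp b$ with $b$ small, and $\exp(2b)=1$ gives $b=0$. So in the second case $\bT(B)\cong(B^\times)^d$ is open in $\bR(B)$. The homomorphism $\exp\colon\ft\otimes B\to\bT(B)$ provides a chart in which the group operations and all conjugations are linear. Conditions (N1) and (N2) are clear. If $f$ and its pointwise inverse are smooth $B$-valued maps on a convex $0$-neighbourhood, then
\[
 f(v)=f(0)\exp\int_0^1f(tv)^{-1}\,df(tv)v\,dt,
\]
as one sees by differentiating along rays. The integral is smooth in $v$, which proves (N3).
\end{proof}

\begin{prop}\label{prop:bch}
If $\bR$ is algebraic, $\Phi$ is finite and $B$ is a CIA, then the natural Lie group $\bG(B)$ is a BCH--Lie group.
\end{prop}
\begin{proof}
By Lemma \ref{lem:exp}(b) and (N3), the exponential series is the exponential function of $\bG(B)$. For $x\in\fr(B)$ and $u\in\fu(B)$ write
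\[
 \exp(x+u)=\exp(x)\exp(\Theta(x,u)),\qquad\Theta(x,u)\in\fu(B).
\]
The map $\Theta$ is holomorphic, and $(x,v)\mapsto\exp(x)\exp(v)$ is a chart on $V\times\fu(B)$ for small open $V\ni0$. It suffices to choose $V$ so that $(x,u)\mapsto(x,\Theta(x,u))$ is biholomorphic on $V\times\fu(B)$.

Put $\kappa(z)=(1-e^{-z})/z$. By highest weight theory and the finiteness of $\bR/\bR^0$, only finitely many simple representations $\rho$ of $\bR$ have all their weights in $\Phi\cup\{0\}$. Choose $V$ so that the matrices $\kappa(d\rho(x))$ are invertible over $B$ for these $\rho$ and all $x\in V$.

The group $\bG$ is a projective limit of algebraic quotients $\bU_i\rtimes\bR$, whose weights lie in $\Phi\cup\{0\}$. As $V$ does not depend on $i$, we may assume that $\bU$ is algebraic. Let $\fu=\fu^1\supseteq\dots\supseteq\fu^{c+1}=0$ be the lower central series. Decomposing $\fu$ into simple $\bR$-modules, we see that $\kappa(\ad x)$ is invertible on each $\fu^k(B)$, with an inverse holomorphic in $x\in V$.

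Let $w\in\fu^k(B)$. Modulo $\fu^{k+1}$, the ideal $\fu^k$ is central in $\fu$. In the corresponding quotient group, the left logarithmic derivative of $s\mapsto\exp(x+u+sw)$ is therefore $\kappa(\ad(x+u+sw))w=\kappa(\ad x)w$. Integration gives
\[
 \Theta(x,u+w)\equiv\Theta(x,u)+\kappa(\ad x)w\pmod{\fu^{k+1}(B)}.
\]
By induction on $k$, the map $\Theta(x,\cdot)$ is injective. Given $v$, define
\[
 u_0=0,\qquad u_{k+1}=u_k+\kappa(\ad x)^{-1}\bigl(v-\Theta(x,u_k)\bigr).
\]
The same congruence shows that $v-\Theta(x,u_k)\in\fu^{k+1}(B)$. So $\Theta(x,u_c)=v$, and $u_c$ is holomorphic in $(x,v)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
In cases (1)--(3), Lemma \ref{lem:torus} and Proposition \ref{prop:red} give a natural structure, and $\bU(B)\times\bT(B)$ is an open BCH subgroup. Case (4) is Proposition \ref{prop:bch}.

Conversely, let $\bG(B)$ be natural and locally exponential, with exponential function $\Exp$. Choose an open absolutely convex $0$-neighbourhood $V\subseteq\g(B)$ such that $\Exp$ maps $2V$ diffeomorphically onto an open set.

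\step{Step 1: $\bR$ is algebraic.}
If $K\subseteq\Exp(V)$ is a compact subgroup, its preimage in $V$ is compact and stable under doubling. Hence $K=1$. So for small $\bN\in\cN$, the group $\bN(\C)$ has no non-trivial compact subgroup. By \ref{su:struct}, there are only finitely many simple factors, and $\bZ$ is algebraic. Thus $\bR^0$ is algebraic. By \eqref{eq:small}, a small $\bN$ is pro-finite. Then $\bN(\C)$ is compact, whence $\bN=1$.

\step{Step 2: If $\bR\ne1$, then (I) holds.}
The group $\bR(\C)$ has a finite subgroup $F\ne1$. For an idempotent $e\ne0$, the map $g\mapsto eg+(1-e)1_A$ embeds $F$ in $\bG(B)$. For small $e$ the image would lie in $\Exp(V)$, which Step 1 excludes. The existence of $F$ also shows that $\Exp$ is not bijective. Together with Theorem C, this gives the last assertion of the theorem.

\step{Step 3: If $\bT\ne1$ and $\Phi=\emptyset$, then (E) holds.}
By Step 2, the subgroup $\bU(B)\times\bT(B)$ is open. It has a direct factor $\Gm(B)=B^\times$. The projection onto this factor is a smooth endomorphism by (N3), so it commutes with $\Exp$. Hence $\Exp$ restricts to a smooth map $E\colon B\to B^\times$ which is a local homeomorphism at $0$. From $\frac{d}{dt}E(tb)=bE(tb)$ we see that $E$ is a homomorphism with $dE(b)c=E(b)c$. So $E$ is holomorphic on $B$, and its Taylor series is the exponential series.

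\step{Step 4: If $\Phi\neq\emptyset$, then $B$ is a CIA and $\Phi$ is finite.}
Let $\alpha\in\Phi$. Choose a weight vector $y\in\g(\C)$ for $\alpha$, an element $a\in\cH$ with $y(a)=1$, and any $h\in\ft$ with $\alpha(h)=1$. For $b\in B$ put
\[
 y_b(t)=\Ad(\Exp(-tbh))y,\qquad e_b(t)=y_b(t)(a).
\]
The adjoint action is $B$-linear, so $y_b'=-by_b$ and $e_b'=-be_b$. It follows that $e_b(t)e_b(-t)$ and $e_b(-t)y_b(t)$ are constant. Therefore $y_b(t)=e_b(t)y$.

The left logarithmic derivative of $\Exp$ at $x$ is the $B$-linear map $K_x=\int_0^1\Ad(\Exp(-tx))\,dt$ \cite[Proposition II.5.7]{Ne}. For $x\in V$ it is bijective, and $K_x^{-1}y$ is continuous in $x$. We have $K_{bh}y=f(b)y$ with $f(b)=\int_0^1e_b(t)\,dt$. So if $bh\in V$, then $f(b)$ has the inverse $(K_{bh}^{-1}y)(a)$, which is continuous in $b$. Integration by parts gives
\[
 (2\pi i-b)\int_0^1(1-e^{2\pi it})\,e_b(t)\,dt=2\pi i\,f(b).
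\]
Hence $2\pi i-b$ is invertible whenever $bh\in V$, and its inverse is continuous in $b$. This proves that $B$ is a CIA.

Taking $b=2\pi i$, we also see that $2\pi ih\notin V$. As $h$ was arbitrary, $\alpha$ omits the value $2\pi i$ on $V\cap\ft$. This set is balanced, so $|\alpha|<2\pi$ on it. Thus $\Phi$ is a bounded subset of the weight lattice, and hence finite.
\end{proof}

When $\bR^0$ is commutative, we can also determine the Lie groups which are not locally exponential, for a large class of target algebras. This covers pointed Hopf algebras, for which $\cR$ is the group algebra of an abelian group.

\begin{thm}\label{thm:solv}
Let $B\ne0$ be a complete locally m-convex complex algebra, and let $\bR^0$ be commutative. The following are equivalent.
\begin{enumerate}[\upshape(a)]
 \item $G(\cH,B)$ is a natural Lie group.
 \item $G(\cH,B)$ is locally contractible.
 \item Either $\cR=\C$; or $\dim\cR<\infty$ and \textup{(I)} holds; or $\cR$ is finitely generated and \textup{(E)} holds.
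\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:torus} and Proposition \ref{prop:red}, only (b)$\Rightarrow$(c) remains. Write $B=\varprojlim B_p$ with commutative Banach algebras $B_p$. There is a continuous homomorphism $B\to\C$, so the proof of Theorem A shows that $\bR$ is algebraic. The group $(\bR/\bT)(B)$ is a limit of discrete groups, and $\bR(B)$ is locally contractible. Hence $\bT(B)$ is open. If $\bR\neq1$ is finite, then $\bR(B)$ is discrete, and the elements $eg+(1-e)1_A$ show that (I) holds.

If $\bT\ne1$, the retract $B^\times$ of $\bT(B)$ is locally contractible. Let $W$ be a connected identity neighbourhood whose inclusion into $B^\times$ is null-homotopic. The exponential map of $B_p$ covers the identity component of $B_p^\times$. So $W\to B_p^\times$ has a unique continuous logarithm vanishing at $1$. These logarithms are compatible, and define a continuous map $\ell\colon W\to B$ with $\exp\circ\ell=\id$. By uniqueness of lifts, $\ell\circ\exp=\id$ on a convex $0$-neighbourhood. This is (E).
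\end{proof}

\section{(Counter-)examples}

\begin{ex}[Graded Hopf algebras]
The coradical of $\cH_{\mathrm{ab}}$ lies in the image of the coradical of $\cH$, and for graded $\cH$ the latter lies in $\cH_0$ \cite[Section 5.3]{Mo}. So $\cR(\cH)$ is finitely generated as soon as the algebra $\cH_0$ is. If $\dim\cH_0<\infty$, then $\bR$ is finite, and Propositions \ref{prop:alg}(a) and \ref{prop:red} recover \cite[Theorem A]{BS} over both fields.

The Fa\`a di Bruno Hopf algebra $\C[a_1^{\pm1},a_2,a_3,\dots]$ of invertible formal substitutions has infinite-dimensional degree zero part. Here $\bR=\Gm$, and $\Phi$ is infinite. Its character group is a Lie group for every CIA and every Mackey complete algebra with (E). By Theorem D, it is not locally exponential for any Mackey complete $B\neq0$.
\end{ex}

\begin{ex}[Real and complex targets]
For $B=\R$, condition (R3) says that $\Lambda/2\Lambda$ is finite. The group algebra $\cH=\R[\Q]$ satisfies this, and indeed $G(\cH,\R)\cong\R$. But $\cR=\cH$ is not finitely generated, so $G(\cH,\C)$ is not a Lie group.
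\end{ex}

\begin{ex}[The four cases of Theorem D are distinct]
The algebra $\C^\N$ fails (I). The algebra of holomorphic functions on $\C\setminus\Z$ satisfies (I). It fails (E), since the units $1-z/n$ tend to $1$ and have no logarithm. The algebra of entire functions satisfies (E), with $\log f=\log f(0)+\int_0^zf'/f$, but it is not a CIA.
\end{ex}

Neeb and Wagemann \cite{NW} showed that the entire maps $\C\to\mathrm{SL}_2(\C)$ form a Lie group. So a simple factor in $\bR$ does not force $B$ to be a CIA. Our last result shows that local contractibility is not the right condition either. In particular, the commutativity assumption in Theorem \ref{thm:solv} cannot be dropped from (a)$\Leftrightarrow$(b).

\begin{prop}\label{prop:long}
There is a commutative locally m-convex complex Fr\'echet algebra $B$ such that $G(\cO(\mathrm{SL}_2),B)$ is locally contractible, but is not a natural complex Lie group.
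\end{prop}
\begin{proof}
Let $X$ be the closed long ray $\omega_1\times[0,1)$, compactified by an end point $\infty$. Form $Y$ by gluing copies $X_1,X_2,\dots$ of $X$ end to start. Let $B=C(Y,\C)$ with the compact-open topology. The character group is $G=C(Y,S)$ with $S=\mathrm{SL}_2(\C)$.

\step{Step 1: $G$ is locally contractible.}
Let $P$ be the Banach--Lie group $\{g\in C(X,S)\mid g(0)=1\}$. Each $g\in P$ is constant beyond some countable ordinal. For a compact subset of $P$, this ordinal can be chosen uniformly, by separability. The subset then lies in a copy of the contractible group of based paths $[0,1]\to S$. So all homotopy groups of $P$ vanish. Being a metrisable Banach manifold, $P$ is contractible \cite[Theorem 15]{Pa}. Restricting to each $X_n$ and dividing by the initial value gives a homeomorphism $G\cong S\times P^\N$. This space is locally contractible.

\step{Step 2: Multilinear forms.}
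For a countable ordinal $\alpha$ and a based path $\xi$ in $S$ or $\mathfrak{sl}_2(\C)$, let $\xi_\alpha$ be the map on $X$ which runs through $\xi$ on $[\alpha,\alpha+1]$ and is constant on either side. Let $\mu$ be a continuous $r$-linear form on the Lie algebra $E$ of $P$. We claim that, for all but countably many $\alpha$, the value $\mu(\xi^1_\alpha,\dots,\xi^r_\alpha)$ depends only on the end points $\xi^l(1)$.

Suppose not. By the pigeonhole principle there are $\delta>0$, an index $l_0$, ordinals $\alpha_1<\alpha_2<\cdots$ and paths $\xi^{l,k}$ of norm at most $1$ with
\[
 \xi^{l_0,k}(1)=0,\qquad|\mu(\xi^{1,k}_{\alpha_k},\dots,\xi^{r,k}_{\alpha_k})|>\delta.
\]
Pass to a subsequence along which all end points converge. Then each sequence $(\xi^{l,k}_{\alpha_k})_k$ is bounded and converges pointwise on $X$. So it is weakly Cauchy, and it is weakly null for $l=l_0$.

Now $E$ is complemented in a space $C(K)$, so it has the Dunford--Pettis property. On such a space, continuous multilinear forms converge along weakly Cauchy sequences, with limit $0$ if one of them is weakly null (cf.\ \cite{Ry}). Indeed, by induction on $r$, inserting $r-1$ of the sequences gives a weakly Cauchy sequence in the dual space, and the Dunford--Pettis property applies. This contradiction proves the claim.

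\step{Step 3: A natural structure would contract $S$.}
Let $\psi\colon V\to W$ parametrise an identity neighbourhood in a natural structure, with $V$ convex and $\psi(0)=1$. Let $j\colon P\to G$ place a map on $X_n$ and extend it by constants. Then $j$ is holomorphic by (N3), and $j(P)\subseteq W$ for large $n$. For $s\in[0,1]$ and $g\in P$, let $F_s(g)\in S$ be the value of $\psi(s\,\psi^{-1}(j(g)))$ at the end point of $X_n$. The maps $F_s$ are holomorphic and jointly continuous. Moreover, $F_0(g)=1$ and $F_1(g)=g(\infty)$.

Choose one $\alpha$ for which Step 2 applies to all Taylor coefficients at $0$ of the matrix entries of $F_s\circ\exp$, for all rational $s$. For rational $s$ we obtain
\[
 F_s((\gamma\beta)_\alpha)=F_s(\gamma_\alpha)
\]
for all based paths $\gamma$ and based loops $\beta$ in $S$ close to $1$. The path group is connected. So is the loop group, because $S$ is simply connected. By the identity theorem the equation holds for all $\gamma$ and $\beta$, and by continuity for all $s$. Hence $F_s(\gamma_\alpha)$ factors through the open surjection $\gamma\mapsto\gamma(1)$. This gives a contraction of $S$, which is impossible since $S$ is homotopy equivalent to $\mathbb S^3$.
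\end{proof}

\begin{thebibliography}{BDS16}
\addcontentsline{toc}{section}{References}

\bibitem[Bil07]{Bi} H. Biller, \emph{Analyticity and naturality of the multi-variable functional calculus}, Expo. Math. 25 (2007), 131--163.

\bibitem[BDS16]{BDS} G. Bogfjellmo, R. Dahmen and A. Schmeding, \emph{Character groups of Hopf algebras as infinite-dimensional Lie groups}, Ann. Inst. Fourier 66 (2016), 2101--2155; arXiv:1501.05221.

\bibitem[BS18]{BS} G. Bogfjellmo and A. Schmeding, \emph{The geometry of characters of Hopf algebras}, in: Computation and Combinatorics in Dynamics, Stochastics and Control, Springer, 2018; arXiv:1704.01099.

\bibitem[Bor91]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem[Gl\"o02]{Gl} H. Gl\"ockner, \emph{Algebras whose groups of units are Lie groups}, Studia Math. 153 (2002), 147--177.

\bibitem[GN12]{GN} H. Gl\"ockner and K.-H. Neeb, \emph{When unit groups of continuous inverse algebras are regular Lie groups}, Studia Math. 211 (2012), 95--109; numbering as in arXiv:1202.1129.

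\bibitem[HK77]{HK} L. A. Harris and W. Kaup, \emph{Linear algebraic groups in infinite dimensions}, Illinois J. Math. 21 (1977), 666--674.

\bibitem[HM69]{HM} G. Hochschild and G. D. Mostow, \emph{Pro-affine algebraic groups}, Amer. J. Math. 91 (1969), 1127--1140.

\bibitem[HN09]{HN} K. H. Hofmann and K.-H. Neeb, \emph{Pro-Lie groups which are infinite-dimensional Lie groups}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 351--378; arXiv:math/0609684.

\bibitem[Mon93]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, Amer. Math. Soc., 1993.

\bibitem[Nee06]{Ne} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.

\bibitem[NW08]{NW} K.-H. Neeb and F. Wagemann, \emph{Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds}, Geom. Dedicata 134 (2008), 17--60; arXiv:math/0703460.

\bibitem[Pal66]{Pa} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

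\bibitem[Rya79]{Ry} R. A. Ryan, \emph{Dunford--Pettis properties}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 27 (1979), 373--379.

\bibitem[Tak72]{Ta} M. Takeuchi, \emph{On a semi-direct product decomposition of affine groups over a field of characteristic 0}, T\^ohoku Math. J. 24 (1972), 453--456.

\bibitem[Tur70]{Tu} P. Turpin, \emph{Une remarque sur les alg\`ebres \`a inverse continu}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1686--1689.

\bibitem[Wat79]{Wa} W. C. Waterhouse, \emph{Introduction to Affine Group Schemes}, Springer, 1979.

\end{thebibliography}
\end{document}
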